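\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hk}{hyperk\"ahler }
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[Calabi--Yau quotients via the volume form]{Calabi--Yau quotients of hyperk\"ahler varieties via the volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The purpose of this note is to give a short proof of a theorem of Camere, Garbagnati and Mongardi on the quotient of a hyperk\"ahler $2n$-fold by a non symplectic automorphism of prime order $p$. The theorem determines when the singularities are canonical and not terminal, and shows that one blow up then gives a Calabi--Yau variety. We obtain both facts by writing the volume form in local coordinates. The proof needs no classification of eigenvalues, no age criterion and no canonical bundle formula for cyclic covers.
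\end{abstract}
\maketitle

\section{Introduction}

Hyperk\"ahler and Calabi--Yau varieties are the simply connected factors in the Beauville--Bogomolov decomposition \cite{Beau83}. Camere, Garbagnati and Mongardi \cite{CGM} showed how to pass from the first class to the second: one divides a \hk variety $V$ of dimension $2n$ by a non symplectic automorphism $\alpha$ of prime order $p$, and blows up the singular locus. Their main theorem \cite[Theorem 3.7]{CGM} singles out the case where $n=p$ and every component of the fixed locus has dimension $p$. It applies to all non symplectic involutions of 4-folds, and the resulting Calabi--Yau 4-folds have since been studied in \cite{Lat} and \cite{Ima}.

The proof in \cite{CGM}, which is the only one we know of, has three stages. The possible spectra of $d\alpha$ at a fixed point are first classified, separately for $p=2$ and for $p$ odd. The age is then computed from this list and inserted in the age criterion for quotient singularities. Finally, the canonical class of the resolution is found by comparing the formulas for two blow ups and for a cyclic cover.

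We observe that the codimension $c$ of a fixed component already decides the question. The component is isotropic, so $n\leq c$. If a divisor of discrepancy zero lies over it, then pulling back the volume form gives both $c\leq p$ and $p\mid n$. Hence
$$p\leq n\leq c\leq p,$$
and the three numbers coincide. The converse and the triviality of the canonical bundle are both read off from one chart of the blow up.

The tools are classical, and our contribution is the remark that they suffice. The isotropy of the fixed locus goes back to \cite[Lemma 1]{BeauInv} for involutions; see \cite[Lemma 3.4]{CGM}, \cite[Lemma 5.4]{BCS} and also \cite[Lemma 4.13]{DRTX} for other orders. The action on the volume form is computed as in \cite[Proposition 5.3]{BCS}. Lemma \ref{lem:disc} combines the ramification argument underlying the Reid--Tai criterion with the usual bound for discrepancies over a smooth variety (cf.\ \cite{Reid} and \cite[Section 2.3 and Proposition 5.20]{KM}). Lemma \ref{lem:blowup} uses the well known resolution of the cone over a Veronese variety. We prove all of these steps in full.

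In Section \ref{sec:prel} we fix the notation. In Section \ref{sec:main} we prove the theorem, stated as Theorem \ref{thm:main}. The argument includes the case $p\nmid n$, where the criterion quoted in \cite[Proposition 3.2]{CGM} does not apply. In Section \ref{sec:four} we specialize to 4-folds and recover the Hodge numbers given in \cite[Theorem 4.1]{CGM}.

\section{Preliminaries}\label{sec:prel}

\begin{defi}
A compact K\"ahler manifold $Y$ is a \emph{Calabi--Yau variety} if $K_Y$ is trivial and $h^{i,0}(Y)=0$ for $0<i<\dim Y$. A compact K\"ahler manifold $V$ is a \emph{\hk variety} if it is simply connected and $H^{2,0}(V)$ is spanned by a symplectic form $\omega$. An automorphism $\alpha$ of $V$ is \emph{non symplectic} if $\alpha^*\omega\neq\omega$.
\end{defi}

We use three standard facts.
\begin{itemize}
\item[(A)] Every holomorphic form on a \hk variety is a polynomial in $\omega$ \cite[Propositions 3 and 4]{Beau83}.
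\item[(B)] A \hk variety with a non symplectic automorphism of finite order is projective \cite[Proposition 6]{BeauRem}.
\item[(C)] An automorphism of finite order of a complex manifold is linear and diagonal in suitable coordinates centred at any fixed point \cite{Cartan}. In particular its fixed locus is smooth.
\end{itemize}

\begin{defi}
Let $X$ be a normal variety with a nowhere vanishing $m$-canonical form $\theta$, defined on a smooth open set whose complement has codimension at least 2. Let $f:Z\to X$ be a resolution. The \emph{discrepancy} of an exceptional prime divisor $E\subset Z$ is $\frac1m\ord_E(f^*\theta)$. The variety $X$ is \emph{canonical} (resp.\ \emph{terminal}) if all these discrepancies are $\geq0$ (resp.\ $>0$), and $f$ is \emph{crepant} if they all vanish.
\end{defi}

Being canonical or terminal is a local property which does not depend on $f$, and smooth varieties are terminal \cite[\S1]{Reid}.

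Throughout, $V$ is a \hk variety of dimension $2n$ with volume form $\Omega:=\omega^n$, and $\alpha$ is a non symplectic automorphism of prime order $p$. Thus $\alpha^*\omega=\lambda\omega$ for a primitive $p$-th root of unity $\lambda$. We put $G:=\langle\alpha\rangle$ and denote by $\pi:V\to X:=V/\alpha$ the quotient map. Since $p$ is prime, $G$ acts freely outside the fixed locus $\Fix(\alpha)$.

We denote by $F$ a component of $\Fix(\alpha)$ and by $c$ its codimension. Let $X_F\subset X$ be the complement of the images of the other components. We say that a property holds \emph{along} $\pi(F)$ if it holds for $X_F$. If $c=1$, then $\alpha$ is locally a reflection and $X_F$ is smooth. If $c\geq2$, we compute discrepancies with the $p$-canonical form $\theta$ on $X_F\setminus\pi(F)$ defined by $\pi^*\theta=\Omega^{\otimes p}$.

\section{Non symplectic quotients of hyperk\"ahler varieties}\label{sec:main}

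We start with the only linear algebra that is needed.

\begin{lemma}\label{lem:iso}
We have $c\geq n$. If $c=n$, then $\alpha$ acts on the normal bundle of $F$ as multiplication by $\lambda$.
\end{lemma}

\begin{proof}
Let $q\in F$, $A:=d\alpha_q$ and $T:=T_qF$. For $u\in T$ and $v\in T_qV$,
$$\omega(u,Av)=\omega(Au,Av)=\lambda\,\omega(u,v).$$
So the image of $A-\lambda$ lies in the symplectic orthogonal $T^\perp$, which has dimension $c$. This image contains $(1-\lambda)T=T$, whence $2n-c\leq c$. If equality holds, the image is $T$, so $A=\lambda$ on $T_qV/T$.
\end{proof}

The next lemma takes the place of the age criterion.

\begin{lemma}\label{lem:disc}
Assume $c\geq2$. Let $f:Z\to X_F$ be a resolution and let $E\subset f^{-1}(\pi(F))$ be a prime divisor of discrepancy $a$. Then $c\leq p(a+1)$. If $a=0$, then $\alpha^*\Omega=\Omega$.
\end{lemma}

\begin{proof}
Around a general point of $E$, take a polydisc with coordinates $s$ and $z=(z_2,\dots,z_{2n})$ in which $f^{-1}(\pi(F))=\{s=0\}$. Over $\{s\neq0\}$, the map $\pi$ pulls back to an unramified $G$-cover. Let $g\in G$ be its monodromy around $E$, let $r\in\{1,p\}$ be the order of $g$, and let $\zeta:=e^{2\pi i/r}$. After the substitution $s=t^r$ the cover becomes trivial. So, for $t\neq0$, there is a holomorphic map $\varphi$ to $V$ with
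$$\pi(\varphi(t,z))=f(t^r,z),\qquad \varphi(\zeta t,z)=g(\varphi(t,z)).$$
Since $\pi$ is finite and is one-to-one over $\pi(F)$, the map $\varphi$ extends continuously, hence holomorphically, across $\{t=0\}$, and it sends this divisor into $F$. Now $f^*\theta$ is a unit times $s^{pa}(ds\wedge dz)^{\otimes p}$, and it pulls back to $(\varphi^*\Omega)^{\otimes p}$. Therefore
\begin{equation}\label{eq:pull}
\varphi^*\Omega=h(t,z)\,t^{r(a+1)-1}\,dt\wedge dz,\qquad h\text{ a unit}.
\end{equation}

On the other hand, $\Omega$ is locally a unit times $dx\wedge dy_1\wedge\dots\wedge dy_c$, in coordinates $(x,y)$ such that $F=\{y=0\}$. We can write $\varphi^*y_j=tw_j$, so that $\varphi^*dy_j=w_j\,dt+t\,dw_j$. As $dt\wedge dt=0$, the product of these $c$ forms is divisible by $t^{c-1}$. Comparing with \eqref{eq:pull}, we get
$$c\leq r(a+1)\leq p(a+1).$$

If $a=0$, then $r\geq c\geq2$, so $g$ generates $G$. Write $g^*\Omega=\mu\Omega$ with $\mu\in\C^*$. The form $t^{r-1}dt\wedge dz$ is invariant under $t\mapsto\zeta t$, so \eqref{eq:pull} gives $h(\zeta t,z)=\mu h(t,z)$. Setting $t=0$ yields $\mu=1$.
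\end{proof}

We now look at the blow up, whose centre is always taken with its reduced structure.

\begin{lemma}\label{lem:blowup}
Assume $c=n=p$. Then the blow up of $X_F$ along $\pi(F)$ is smooth, the preimage of $\pi(F)$ is a divisor, and $\Omega$ induces a nowhere vanishing holomorphic $2p$-form on the blow up.
\end{lemma}

\begin{proof}
Since $\lambda^p=1$, the form $\Omega=\omega^p$ descends to $X_F\setminus\pi(F)$, and the claims are local near $\pi(F)$. By (C) and Lemma \ref{lem:iso} we may assume that $\alpha(x,y)=(x,\lambda y)$, with $x,y\in\C^p$. The local model of $X$ is then $\Spec R$, where $R=\C[x,y]^G$ is generated by the $x_i$ and by the monomials $M$ of degree $p$ in $y$. These monomials generate the ideal of $\pi(F)$.

Each $M^p$ is a product of $p$ monomials of the form $y_i^p$, so the blow up is covered by the charts corresponding to $y_1^p,\dots,y_p^p$. By symmetry we consider the first. Its ring is obtained from $R$ by adjoining all the $M/y_1^p$, so it is the polynomial ring
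$$\C[x,s,u_2,\dots,u_p],\qquad s:=y_1^p,\quad u_j:=y_j/y_1.$$
The chart is thus smooth, and the preimage of $\pi(F)$ is $\{s=0\}$. Moreover,
$$ds\wedge du_2\wedge\dots\wedge du_p=p\,dy_1\wedge\dots\wedge dy_p.$$
Write $\Omega=h\,dx\wedge dy$. The unit $h$ is invariant, because $\Omega$ and $dx\wedge dy$ are, so it comes from a unit on $X$. Hence $\Omega=\frac hp\,dx\wedge ds\wedge du$ has neither zeros nor poles in the chart.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{CGM}}]\label{thm:main}
Let $\alpha$ be a non symplectic automorphism of prime order $p$ of a \hk $2n$-fold $V$, and suppose that $\Fix(\alpha)\neq\emptyset$.
\begin{enumerate}
\item The volume form is $\alpha$-invariant if and only if $p\mid n$.
\item For each component $F$ of $\Fix(\alpha)$, the quotient $V/\alpha$ is canonical and not terminal along $\pi(F)$ if and only if $\dim F=n=p$. Thus it is canonical and not terminal along every component if and only if $n=p$ and $\Fix(\alpha)$ has pure dimension $p$.
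\item If $n=p$ and $\Fix(\alpha)$ has pure dimension $p$, then the blow up $Y$ of $V/\alpha$ along its singular locus is a crepant resolution and a projective Calabi--Yau $2p$-fold.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\alpha^*\omega^n=\lambda^n\omega^n$, and $\lambda$ has order $p$.

(2) Suppose that $X_F$ is canonical and not terminal. It is then singular, so $c\geq2$. A resolution which is an isomorphism over the smooth locus has an exceptional divisor of discrepancy $0$, and this divisor lies over $\pi(F)$. By Lemma \ref{lem:disc} and (1), we have $c\leq p$ and $p\mid n$. With Lemma \ref{lem:iso} this gives $p\leq n\leq c\leq p$, so $\dim F=n=p$.

Conversely, if $\dim F=n=p$, Lemma \ref{lem:blowup} provides a crepant resolution of $X_F$ with an exceptional divisor mapping onto $\pi(F)$. So $X$ is canonical and not terminal at every point of $\pi(F)$. In particular these points are singular.

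(3) As we have just seen, the singular locus of $X$ is $\pi(\Fix(\alpha))$. By Lemma \ref{lem:blowup}, $Y$ is a crepant resolution and $\Omega$ trivializes $K_Y$. By (B), the varieties $V$, $X$ and $Y$ are projective. A holomorphic $i$-form on $Y$ pulls back to an invariant form on $V\setminus\Fix(\alpha)$, which extends to $V$ by Hartogs' theorem, since $p\geq 2$. By (A), and because $\alpha^*\omega^k=\lambda^k\omega^k$, the invariant forms on $V$ are spanned by $1$ and $\omega^p$. Hence $h^{i,0}(Y)=0$ for $0<i<2p$.
\end{proof}

\begin{rem}
In (2) the singularities are examined one component at a time, as they are in the proof in \cite{CGM}. One may instead ask when $X$ is canonical and fails to be terminal \emph{somewhere}. This happens if and only if $n=p$ and \emph{at least one} component has dimension $p$. Indeed, Lemmas \ref{lem:iso} and \ref{lem:disc} show that $X$ is canonical whenever $n\geq p$, and (2) gives the rest.

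The two conditions are different. On the elliptic K3 surface $S$ given by $y^2=x^3+t^{12}-1$, the non symplectic automorphism $x\mapsto e^{2\pi i/3}x$ fixes the curve $x=0$. The fixed locus of the induced automorphism of $S^{[3]}$ has dimension 3 at a triple of distinct points of this curve, and dimension 2 at a free orbit.
\end{rem}

\begin{rem}
A reader who prefers to quote the Reid--Tai criterion can skip Lemma \ref{lem:disc}. For $c\geq2$, the criterion says that $X_F$ is canonical (resp.\ terminal) if and only if every $g\neq1$ in $G$ has age $\geq1$ (resp.\ $>1$) \cite[Theorem 3.21]{Kol}. Here the age is $\frac1p\sum a_j$, where the $e^{2\pi ia_j/p}$, with $0\leq a_j<p$, are the eigenvalues of $dg$ along $F$. Exactly $c$ of the $a_j$ are nonzero, so an element of age 1 forces $c\leq p$. It also has determinant 1, which forces $p\mid n$. One concludes again by $p\leq n\leq c\leq p$.
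\end{rem}

\section{Non symplectic involutions of hyperk\"ahler 4-folds}\label{sec:four}

Let now $n=p=2$. The fixed locus is not empty, since $\chi(\mathcal O_V)=3$ is odd. At a fixed point both eigenspaces of $d\alpha$ are isotropic, because $\alpha^*\omega=-\omega$, so both have dimension 2. Hence Theorem \ref{thm:main} always produces a Calabi--Yau 4-fold $Y$. For completeness we deduce its Hodge numbers; this last step follows \cite[Theorem 4.1]{CGM}.

\begin{corollary}
The Hodge numbers of $Y$, and of every Calabi--Yau variety birational to it, are
$$h^{i,j}=\dim H^{i,j}(V)^\alpha+\sum_F h^{i-1,j-1}(F),$$
where $F$ runs over the components of $\Fix(\alpha)$.
\end{corollary}

\begin{proof}
Let $\widetilde V$ be the blow up of $V$ along $\Fix(\alpha)$. In the notation of Lemma \ref{lem:blowup}, it has charts $(x,y_1,u_2)$, on which $\alpha$ only changes the sign of $y_1$. The quotient charts $(x,s,u_2)$ are those of $Y$. So $Y=\widetilde V/G$ and $H^{i,j}(Y)=H^{i,j}(\widetilde V)^G$. By \cite[Theorem 7.31]{Voi},
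$$H^{i,j}(\widetilde V)\cong H^{i,j}(V)\oplus\bigoplus_F H^{i-1,j-1}(F).$$
The first summand is pulled back from $V$. The others are pushed forward from the exceptional divisor, on which $G$ acts trivially. Taking invariants gives the formula for $Y$.

A Calabi--Yau variety birational to $Y$ is K\"ahler and Moishezon, hence projective. By a theorem of Kontsevich (see \cite{DL}), birational smooth projective varieties with trivial canonical bundle have the same Hodge numbers.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beau83} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{BeauRem} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Classification of algebraic and analytic manifolds (Katata, 1982), Progr. Math. 39, Birkh\"auser, 1983, 1--26.

\bibitem{BeauInv} A. Beauville, \emph{Antisymplectic involutions of holomorphic symplectic manifolds}, J. Topol. \textbf{4} (2011), 300--304.

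\bibitem{BCS} S. Boissi\`ere, C. Camere and A. Sarti, \emph{Logarithmic Enriques varieties}, arXiv:2409.09160.

\bibitem{CGM} C. Camere, A. Garbagnati and G. Mongardi, \emph{Calabi--Yau quotients of hyperk\"ahler four-folds}, Canad. J. Math. \textbf{71} (2019), 45--92. Statements are numbered as in arXiv:1607.02416.

\bibitem{Cartan} H. Cartan, \emph{Quotient d'un espace analytique par un groupe d'automorphismes}, Algebraic geometry and topology, Princeton Univ. Press, 1957, 90--102.

\bibitem{DL} J. Denef and F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem{DRTX} F. A. Denisi, \'A. D. R\'ios Ortiz, N. Tsakanikas and Z. Xie, \emph{MMP for Enriques pairs and singular Enriques varieties}, arXiv:2409.12054.

\bibitem{Ima} D. Imaike, \emph{Analytic torsion for irreducible holomorphic symplectic fourfolds with involution, III: relation with the BCOV invariant}, arXiv:2412.00041.

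\bibitem{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{Lat} R. Laterveer, \emph{Some Calabi--Yau fourfolds verifying Voisin's conjecture}, arXiv:1708.06094.

\bibitem{Reid} M. Reid, \emph{Young person's guide to canonical singularities}, Algebraic geometry (Bowdoin, 1985), Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge Stud. Adv. Math. 76, Cambridge Univ. Press, 2002.

\end{thebibliography}

\end{document}
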